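\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}[lem]{Definition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\im}{im}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\proet}{\mathrm{pro\acute{e}t}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
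\newcommand{\MM}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\AAinf}{\mathbb{A}_{\mathrm{inf}}}

\begin{document}
\title[Comparison theorems via the diagonal]{Comparison theorems for rigid-analytic varieties via the class of the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Scholze's finiteness, primitive comparison and de Rham comparison theorems for proper smooth rigid-analytic varieties, with coefficients. Finiteness is deduced from the K\"unneth formula for $\OO^+/p$ and the cycle class of the diagonal. The trace map that this requires is glued from a residue on the projective line.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In \cite{Sch13}, Scholze proved the de Rham comparison theorem for proper smooth rigid-analytic varieties. The main difficulty lies in the following theorem, for which we give a new proof. Rigid-analytic varieties are regarded as adic spaces, and `almost' refers to the maximal ideal $\mm\subset\OO_K$.

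\begin{thm}[{\cite[Theorems 1.1 and 1.3]{Sch13}}]\label{ThmA}
Let $K$ be a complete algebraically closed extension of $\Q_p$, and let $\LL$ be an $\F_p$-local system on a rigid-analytic variety $X$ over $K$.
\begin{enumerate}
\item[(i)] If $X$ is proper and smooth, then the groups $H^i(X_\et,\LL)$ are finite, they are zero for $i>2\dim X$, and the maps
\[
H^i(X_\et,\LL)\otimes\OO_K/p\to H^i(X_\et,\LL\otimes\OO_X^+/p)
\]
are almost isomorphisms.
\item[(ii)] If $f:X\to Y$ is a proper smooth morphism of rigid-analytic varieties over $K$, then the maps
\[
(R^if_{\et\ast}\LL)\otimes\OO_Y^+/p\to R^if_{\et\ast}(\LL\otimes\OO_X^+/p)
\]
are almost isomorphisms.
\end{enumerate}
\end{thm}

We sketch the argument. One can assume that $\LL=\F_p$, and the point is to bound the size of $A(X)=R\Gamma(X_\et,\OO_X^+/p)$. A product of affinoid perfectoid spaces is affinoid perfectoid. As a result, $A$ satisfies an almost K\"unneth formula, for which neither properness nor finiteness is needed. So the class $\delta$ of the diagonal almost lies in $H^{2d}(A(X)\otimes A(X))$, where $d=\dim X$. Suppose that we have a functional $\tau$ on $H^{2d}(A(X))$ which takes the value $1$ on the class of each point. Then every class $a$ satisfies
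\begin{equation}\label{IntroFormula}
a=(\tau\otimes 1)(\delta\cup\pr_1^\ast a)\ .
\end{equation}
A single tensor involves only finitely many elements of the second factor, so the cohomology of $A(X)$ is almost finitely generated. A short argument with Frobenius then gives Theorem \ref{ThmA}.

It remains to construct $\tau$ without knowing the theorem. On $\PP^1$, it is the constant term of a Laurent polynomial. Locally, $X$ is finite \'etale over an open subset of $(\PP^1)^d$, so $\tau$ exists locally, on cohomology with compact support. The key observation is that these local functionals automatically agree. Indeed, a local form of \eqref{IntroFormula} says that each of them is a two-sided counit for the Gysin map of the diagonal, and counits are unique.

From Theorem \ref{ThmA} we deduce the comparison theorem.

\begin{thm}[{\cite[Theorem 1.6]{Sch13}}]\label{ThmB}
Let $k$ be a complete discretely valued extension of $\Q_p$ with perfect residue field, and let $K$ be the completion of an algebraic closure $\bar k$. Let $\LL$ be a lisse $\Z_p$-sheaf on a proper smooth rigid-analytic variety $X$ over $k$, and put $\MM=\LL\otimes\B_\dR^+$. There is a $\Gal(\bar k/k)$-equivariant isomorphism
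\[
H^i(X_{\bar k},\LL)\otimes_{\Z_p}B_\dR^+\cong H^i(X_{\bar k},\MM)\ .
\]
Suppose that $\LL$ is de Rham, associated with $(\EE,\nabla,\Fil^\bullet)$. Then the spectral sequence $H^{i-j,j}_{\mathrm{Hodge}}(X,\EE)\Rightarrow H^i_\dR(X,\EE)$ degenerates, and there are equivariant isomorphisms
\begin{align*}
H^i(X_{\bar k},\LL)\otimes_{\Z_p}B_\dR&\cong H^i_\dR(X,\EE)\otimes_kB_\dR\ ,\\
H^i(X_{\bar k},\LL)\otimes_{\Z_p}K&\cong\bigoplus_jH^{i-j,j}_{\mathrm{Hodge}}(X,\EE)\otimes_kK(-j)\ ,
\end{align*}
the first of which identifies the filtrations. Thus $H^i(X_{\bar k},\LL)$ is a de Rham representation whose filtered $k$-vector space is $H^i_\dR(X,\EE)$.
\end{thm}

Formula \eqref{IntroFormula} also gives Poincar\'e duality in a few lines. This was raised as a problem in \cite{Sch13}, and proved by Zavyalov, \cite{ZavPD}, and Mann, \cite{Mann}.

\begin{cor}\label{CorPD}
In Theorem \ref{ThmA} {\rm (i)}, let $X$ be connected of dimension $d$. Then $H^{2d}(X_\et,\F_p)$ is one-dimensional, and cup product is a perfect pairing between $H^i(X_\et,\F_p)$ and $H^{2d-i}(X_\et,\F_p)$.
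\end{cor}

Let us compare this with the other proofs of Theorem \ref{ThmA} known to us. The proof in \cite{Sch13}, which builds on Faltings's work \cite{Faltings} and is followed in \cite{LiPan} and \cite{DLLZ}, shows that restriction to a relatively compact affinoid has almost finitely generated image. This needs uniform integral estimates in the toric tower, and a finiteness theorem for its Galois cohomology. One then propagates the result through spectral sequences attached to a chain of nested covers, and concludes with a theory of elementary divisors for almost finitely generated modules (\cite[Lemmas 4.5 and 5.2--5.6, and \S2]{Sch13}). None of these steps occurs here, and our proof of Theorem \ref{ThmA} does not use the pro-\'etale site. Two further proofs rest on general theories: almost coherent sheaves on formal models, \cite{ZavCoh}, and six functors for solid almost modules, \cite{Mann}. We use the basic theorems on perfectoid spaces, as all these proofs do, together with classical facts about \'etale cohomology. The main input not present in \cite{Sch13} is the cycle class of a regular closed subscheme.

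Deriving finiteness and duality from a K\"unneth formula, a trace and a diagonal class is an old idea from topology. Its recent uses in $p$-adic geometry are the closest relatives of our argument. Zavyalov, \cite{ZavSix}, reduces duality in a six functor formalism to a trace and a diagonal class on $\PP^1$. Li, Reinecke and Zavyalov, \cite{LRZ}, construct traces and cycle classes on adic spaces and deduce duality with finite coefficients; with Nizio\l, they apply the method to period sheaves in \cite{LNRZ}. For $p$-adic coefficients, these papers take the primitive comparison theorem, or its consequences, as an input. Our contribution is the direct construction of the trace for $\OO^+/p$, which allows us to argue in the opposite direction. The use of Frobenius at the end is due to Faltings and Scholze; compare also Heuer's treatment of characteristic $p$ in \cite{Heuer}.

The paper is arranged as follows. Section \ref{KunnethSection} proves the K\"unneth formula, Section \ref{TraceSection} constructs the trace, and Section \ref{FrobeniusSection} proves Theorem \ref{ThmA} and Corollary \ref{CorPD}. These sections use no result of \cite{Sch13}. Section \ref{DeRhamSection} deduces Theorem \ref{ThmB}, taking from \cite{Sch13} and \cite{Sch16} the site and the sheaves that occur in its statement. The method of that section is Scholze's, after Brinon, \cite{Brinon}, and Andreatta--Iovita, \cite{AI}; we include it to make the proof complete. The results that we quote are stated in Section \ref{Quoted}. We neither use nor reprove Theorems 1.2, 1.5 and 1.10 of \cite{Sch13}.

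\section{A K\"unneth formula}\label{KunnethSection}

Until the end of Section \ref{FrobeniusSection}, $K$ is as in Theorem \ref{ThmA}, and $\Lambda=\OO_K/p$. We fix compatible primitive roots of unity $\zeta_{p^m}\in K$, and identify $\mu_p$ with $\F_p$. Cohomology is \'etale cohomology, and $F=F_X$ denotes the \'etale sheaf $\OO_X^+/p$. For a closed subset $Z\subset X$, put
\[
A(X)=R\Gamma(X,F)\ ,\qquad A_Z(X)=R\Gamma_Z(X,F)\ .
\]
If $X$ is quasicompact and quasiseparated (qcqs), then $Z$ is constructible when $X\setminus Z$ is quasicompact.

In this section and the next, we work in the derived category of almost $\Lambda$-modules unless we say otherwise, and $\otimes$ means $\otimes^L_\Lambda$. An element of an almost module $M^a$ is an $\OO_K$-linear map $\mm\to M$; its multiple by any $\epsilon\in\mm$ comes from an actual element of $M$.

\begin{lem}\label{Stalks}
\begin{enumerate}
\item[(i)] Let $C$ be the completed algebraic closure of the residue field at a point, and $\bar x=\Spa(C,C^+)$ the corresponding geometric point. Then $F_{\bar x}=C^+/p$. Hence $g^{-1}F=F$ for any morphism $g$ inducing isomorphisms on these fields $C$. Examples are \'etale maps, closed immersions, and the projections from $Y\sim\varprojlim Y_j$ if the transition maps are finite.
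\item[(ii)] A section of $F$ on a rigid-analytic variety is zero if it vanishes at all $K$-points.
\end{enumerate}
\end{lem}

\begin{proof}
The ring $\OO^+_{\bar x}$ has dense image in $C^+$. A germ $f$ with $|f(\bar x)|\leq|p|$ is divisible by $p$, as this inequality defines an open subset. This gives (i). In (ii), the section lifts \'etale locally to a function $f$ on an affinoid, with $|f|\leq|p|$ at all $K$-points. Then $f/p$ is power-bounded, so it lies in $\OO^+$.
\end{proof}

Let $\T^d=\Spa K\langle T_1^{\pm1},\ldots,T_d^{\pm1}\rangle$. Call an affinoid $U$ \emph{small} if it has a map to $\T^d$ which is a composite of rational embeddings and finite \'etale maps. Adjoining $p^m$-th roots of the $T_i$ gives covers $U_m\to U$. They form a tower with group $\Z_p^d$, whose standard generators we denote by $\gamma_1,\ldots,\gamma_d$. By Theorem \ref{Perfectoid}, there is an affinoid perfectoid space
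\[
\tilde U=\Spa(\tilde R,\tilde R^+)\sim\varprojlim U_m\ ,
\]
and $\varinjlim A(U_m)=A(\tilde U)=\tilde R^+/p$. The Hochschild--Serre spectral sequence therefore shows that inflation is an isomorphism
\begin{equation}\label{Toric}
R\Gamma_\cont(\Z_p^d,\tilde R^+/p)\cong A(U)\ .
\end{equation}
It respects cup products. The left-hand side is the Koszul complex of the operators $\gamma_i-1$ on the flat $\Lambda$-module $\tilde R^+/p$.

\begin{prop}\label{Kunneth}
Let $X$, $X'$ be qcqs smooth rigid-analytic varieties, with constructible closed subsets $Z$, $Z'$.
\begin{enumerate}
\item[(i)] One has $H^i_Z(X,F)=0$ for $i>2\dim X$.
\item[(ii)] The external product $A_Z(X)\otimes A_{Z'}(X')\to A_{Z\times Z'}(X\times X')$ is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
Small affinoids form a basis of the topology (Theorem \ref{HuberFacts}). By \eqref{Toric}, the derived pushforward of $F$ to the topological space $|X|$ lies in degrees $\leq\dim X$. Now (i) follows from Theorem \ref{Spectral}.

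In (ii), the triangles $A_Z(X)\to A(X)\to A(X\setminus Z)$ and Mayer--Vietoris reduce us to $Z=X$, $Z'=X'$. Using Mayer--Vietoris in each variable, we reduce first to quasicompact open subsets of small affinoids, and then to rational subsets of these. So let $X$ and $X'$ be small. Then $X\times X'$ is small, with perfectoid cover $\tilde X\times\tilde X'$, and the ring occurring in \eqref{Toric} is $\tilde R^+/p\otimes\tilde R'^+/p$ by Theorem \ref{Perfectoid} (i). Its Koszul complex is the tensor product of those for $X$ and $X'$.
\end{proof}

\section{Traces and the diagonal}\label{TraceSection}

Let $X$ be proper and smooth over $K$, of pure dimension $d$. A point $x\in X(K)$ has a class $\cl(x)\in H^{2d}_{\{x\}}(X,\F_p)$, the cup product of the Kummer classes of local coordinates centred at $x$. It is pulled back from $\Spec\OO(V)$, for an affinoid neighbourhood $V$ of $x$, so it is independent of the coordinates by Theorem \ref{Purity}. We use the same notation for a class with coefficients in $\F_p$ and its image with coefficients in $F$, and we enlarge supports without comment.

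The next lemma is a special case of the theory of cycle classes in \cite{LRZ}. Here is a direct proof.

\begin{lem}\label{Diagonal}
Let $\Delta:X\to X\times X$ be the diagonal. There is a class $\delta\in H^{2d}_{\Delta(X)}(X\times X,\F_p)$ whose restrictions to $X\times\{x\}$ and $\{x\}\times X$ equal $\cl(x)$, for all $x\in X(K)$.
\end{lem}

\begin{proof}
Let $Y_\bullet$ be the \v Cech nerve of a finite affinoid cover of $X\times X$. Each $Y_n$ is affinoid, and the diagonal defines a regular closed subscheme $\mathcal Z_n$ of codimension $d$ in the regular scheme $\mathcal Y_n=\Spec\OO(Y_n)$. By Theorem \ref{Purity}, $H^q_{\mathcal Z_n}(\mathcal Y_n,\F_p)=0$ for $q<2d$. The spectral sequence of the simplicial scheme $\mathcal Y_\bullet$ thus identifies $H^{2d}_{\mathcal Z_\bullet}(\mathcal Y_\bullet,\F_p)$ with the equalizer of
\[
H^{2d}_{\mathcal Z_0}(\mathcal Y_0,\F_p)\rightrightarrows H^{2d}_{\mathcal Z_1}(\mathcal Y_1,\F_p)\ ,
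\]
which contains $\cl(\mathcal Z_0)$. Let $\delta$ be the pullback of this class to $Y_\bullet$, whose cohomology is that of $X\times X$. By excision, its restriction to a slice can be computed near $(x,x)$. As the slices are transversal to the diagonal, the result is $\cl(x)$.
\end{proof}

Regard $\delta$ as a map $\Delta_\ast\F_p\to\F_p[2d]$, and tensor it over $\F_p$ with $F_{X\times X}$. Since $\Delta^{-1}F_{X\times X}=F_X$ by Lemma \ref{Stalks}, we get a Gysin map $\Delta_\ast F_X\to F_{X\times X}[2d]$. Cup product with $\delta$ is restriction to the diagonal followed by this map. In particular, for $Z\subset X$ closed, the Gysin image of $a\in H^i_Z(X,F)$ is
\begin{equation}\label{Gysin}
\Delta_\ast a=\delta\cup\pr_1^\ast a=\delta\cup\pr_2^\ast a\in H^{i+2d}_{Z\times Z}(X\times X,F)\ .
\end{equation}

We call an open subset $U\subset X$ \emph{wide} if it is stable under specialization. In that case, put
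\[
H^i_c(U)=\varinjlim_Z H^i_Z(X,F)\ ,
\]
where $Z$ runs through the closed subsets of $X$ contained in $U$.

\begin{lem}\label{Wide}
Let $U,U'\subset X$ be wide.
\begin{enumerate}
\item[(i)] Let $Z$ be a quasicompact closed subset of $U$. There are a quasicompact open $V\subset X$ and a constructible closed $Z'\subset X$ with $Z\subset V\subset Z'\subset U$. In particular, $Z$ is closed in $X$.
\item[(ii)] There is an exact sequence
\[
H^{2d}_c(U\cap U')\to H^{2d}_c(U)\oplus H^{2d}_c(U')\to H^{2d}_c(U\cup U')\to0\ .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose a quasicompact open $V$ with $Z\subset V\subset U$. As $|X|$ is spectral, the closure $\overline V$ consists of specializations of points of $V$, so $\overline V\subset U$. Choose a quasicompact open subset of $X\setminus\overline V$ containing $X\setminus U$, and let $Z'$ be its complement.

(ii) For closed subsets $Z_1\subset U$ and $Z_2\subset U'$ of $X$, there is a triangle
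\[
A_{Z_1\cap Z_2}(X)\to A_{Z_1}(X)\oplus A_{Z_2}(X)\to A_{Z_1\cup Z_2}(X)\ .
\]
The sets $Z_1\cap Z_2$ are clearly cofinal for $U\cap U'$. The sets $Z_1\cup Z_2$ are cofinal for $U\cup U'$: given a closed $Z\subset U\cup U'$, apply (i) to $Z\setminus U'\subset U$, and take $Z_1=Z'$, $Z_2=Z\setminus V$. In the limit we get a long exact sequence, in which $H^{2d+1}_c(U\cap U')=0$ by (i) and Proposition \ref{Kunneth} (i).
\end{proof}

\begin{definition}
A trace on a wide open subset $U\subset X$ is a map of almost $\Lambda$-modules $\tau:H^{2d}_c(U)\to\Lambda$ such that $\tau(\cl(x))=1$ for all $x\in U(K)$.
\end{definition}

A trace on $U$ restricts to a trace on any smaller wide open subset. By Proposition \ref{Kunneth} (i), it induces maps $\tau:A_Z(X)\to\Lambda[-2d]$ for all constructible closed $Z\subset X$ contained in $U$. These are compatible with enlarging $Z$.

\begin{prop}\label{Cauchy}
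Let $\tau$ be a trace on $U$, and let $Z\subset U$ be a constructible closed subset of $X$. For $a\in H^i_Z(X,F)$, regard $\Delta_\ast a$ as an element of $H^{i+2d}(A_Z(X)\otimes A_Z(X))$. Then
\[
(\tau\otimes1)(\Delta_\ast a)=a=(1\otimes\tau)(\Delta_\ast a)\ .
\]
Consequently, there is at most one trace on $U$.
\end{prop}

\begin{proof}
Choose $Z\subset V\subset Z'\subset U$ as in Lemma \ref{Wide}. The restriction of $\delta$ to $X\times V$ has support in $Z'\times V$. By the K\"unneth formula, it gives elements
\[
\delta_V\in H^{2d}(A_{Z'}(X)\otimes A(V))\ ,\qquad e=(\tau\otimes1)(\delta_V)\in H^0(V,F)\ .
\]
The K\"unneth isomorphism is compatible with restriction to a point $x\in V(K)$, so $e(x)=\tau(\cl(x))=1$. Lemma \ref{Stalks} (ii) shows that $e=1$.

By excision, $A_Z(X)=A_Z(V)$, and cup product with $a$ is a map $m_a:A(V)\to A_Z(V)[i]$. By \eqref{Gysin}, the image of $\Delta_\ast a$ in $H^{i+2d}(A_{Z'}(X)\otimes A_Z(V))$ is $\delta_V\cup\pr_2^\ast a=(1\otimes m_a)(\delta_V)$. Therefore
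\[
(\tau\otimes1)(\Delta_\ast a)=m_a\big((\tau\otimes1)(\delta_V)\big)=m_a(1)=a\ .
\]
No signs occur, as $\tau$ and $\delta$ have even degree. The second equality is proved in the same way, with the factors exchanged. Finally, if $\tau'$ is another trace and $i=2d$, then
\[
\tau(a)=(\tau\otimes\tau')(\Delta_\ast a)=\tau'(a)\ .\qedhere
\]
\end{proof}

The existence of traces comes from one computation.

\begin{lem}\label{Residue}
There is a trace on $(\PP^1)^d$.
\end{lem}

\begin{proof}
By the K\"unneth formula, we may assume that $d=1$. Cover $\PP^1$ by the closed unit discs $\D_0$ and $\D_\infty$, which meet in $\T=\T^1$. A closed disc is isomorphic to $\{|T-1|\leq|p|\}\subset\T$, hence small, so it has no $H^2$ by \eqref{Toric}. We get an exact sequence
\[
H^1(\D_0,F)\oplus H^1(\D_\infty,F)\to H^1(\T,F)\buildrel\partial\over\to H^2(\PP^1,F)\to0\ .
\]
Again by \eqref{Toric}, $H^1(\T,F)$ is the cokernel of $\gamma-1$ on $\Lambda[T^{\pm1/p^\infty}]$. Here an $F$-torsor with a section $s$ over $\tilde\T$ corresponds to $\gamma s-s$. Taking the constant term defines a map $\res:H^1(\T,F)\to\Lambda$. The Kummer class $\kappa$ of $T$ has $\res(\kappa)=1$, because $\gamma T^{1/p}=\zeta_pT^{1/p}$.

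We claim that $\res$ kills the image of $H^1(\D_0,F)$. The automorphism $\gamma$ extends to the affinoid perfectoid space $\tilde\D_0=\Spa K\langle T^{1/p^\infty}\rangle$ over $\D_0$. Take a class in $H^1(\D_0,F)$, and multiply it by $\epsilon^2$ for any $\epsilon\in\mm$. By Theorem \ref{Perfectoid} (ii), the resulting torsor has a section $s$ over $\tilde\D_0$ with $\gamma s-s\in\Lambda[T^{1/p^\infty}]$. The constant term of $\gamma s-s$ is its value at the origin. This is zero, as $\gamma$ fixes the origin. The claim follows, and the same argument applies to $\D_\infty$.

Thus $\res$ factors through $H^2(\PP^1,F)$. As $T$ is a transition function for $\OO(1)$, we have $\partial\kappa=\pm c_1(\OO(1))$. Every point has class $c_1(\OO(1))$, so $\pm\res$ is a trace.
\end{proof}

\begin{thm}\label{Trace}
There is a unique trace on $X$.
\end{thm}

\begin{proof}
Let $P=(\PP^1)^d$. By Proposition \ref{Charts}, $X$ is covered by finitely many wide open subsets $U$ admitting a finite \'etale map $f:U\to U_0$ to a wide open subset of $P$. If $Z\subset U$ is closed in $X$, then $f(Z)$ is quasicompact and closed in $U_0$, hence closed in $P$ by Lemma \ref{Wide} (i). Summation over the fibres gives a map $f_\ast F_U=f_\ast f^{-1}F_{U_0}\to F_{U_0}$, and so maps
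\[
H^{2d}_Z(X,F)=H^{2d}_Z(U,F)\to H^{2d}_{f(Z)}(U_0,f_\ast F)\to H^{2d}_{f(Z)}(U_0,F)\to H^{2d}(P,F)\ .
\]
For $x\in U(K)$, the cover $f$ splits over a neighbourhood of $f(x)$, so $\cl(x)$ is sent to $\cl(f(x))$. Composing with the trace of Lemma \ref{Residue}, we get a trace on $U$.

Traces on two wide open subsets agree on the intersection by Proposition \ref{Cauchy}. By Lemma \ref{Wide} (ii), they glue to a trace on the union. Induction gives a trace on $X$.
\end{proof}

The following statement is about actual $\Lambda$-modules.

\begin{cor}\label{AlmostFinite}
For every $\epsilon\in\mm$, the module $\epsilon H^i(X,F)$ lies in a finitely generated submodule of $H^i(X,F)$.
\end{cor}

\begin{proof}
Write $A=A(X)$ and $\epsilon=\eta^2$. The class $\eta\delta$ comes from an actual element of $H^{2d}(A\otimes A)$. Like any complex, $A$ is quasi-isomorphic to a filtered union of bounded complexes of finite free $\Lambda$-modules. Hence $\eta\delta$ comes from some $\delta'\in H^{2d}(A\otimes A')$, where $A'\to A$ is a map from such a complex.

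For $a\in H^i(X,F)$, let $\ell_a:A\to\Lambda[i-2d]$ be the almost map $\tau(a\cup-)$. By \eqref{Gysin} and Proposition \ref{Cauchy}, we have $a=(\ell_a\otimes1)(\delta)$. So $\eta a$ is the image of the almost element $(\ell_a\otimes1)(\delta')$ of $H^i(A')$, and $\eta^2a$ is the image of an actual element. Finally, $H^i(A')$ is finitely generated, because $\Lambda$ is a coherent ring.
\end{proof}

\section{Descent to $\F_p$-coefficients}\label{FrobeniusSection}

Let $\OO^\flat=\varprojlim_\varphi\Lambda$ be the ring of integers of the algebraically closed field $K^\flat$, where $\varphi$ is the Frobenius. Let $\mm^\flat$ be its maximal ideal. Choose $\pi\in\OO^\flat$ with $\pi^\sharp=p$, so that $\OO^\flat/\pi=\Lambda$. The next lemma is a variant of the last part of the proof of \cite[Lemma 2.12]{Sch13}. Working with a complex makes the structure theory used there unnecessary.

\begin{lem}\label{Frobenius}
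Let $N$ be a complex of $\pi$-torsion free, $\pi$-adically complete $\OO^\flat$-modules, with a bijective Frobenius-semilinear endomorphism $\varphi$. Assume that $\epsilon H^i(N/\pi)$ lies in a finitely generated submodule of $H^i(N/\pi)$ for every $\epsilon\in\mm^\flat$. Then $V=H^i(N[\frac1\pi])^{\varphi=1}$ is finite, $H^i(N[\frac1\pi])=V\otimes K^\flat$, and $H^i(N)$ maps almost isomorphically to $V\otimes\OO^\flat$.
\end{lem}

\begin{proof}
Let $M$ be a submodule of an $\OO^\flat$-module with $n$ generators, and $\epsilon\in\mm^\flat$. Then $\epsilon^nM$ lies in a finitely generated submodule of $M$. Indeed, by induction it is enough to treat an ideal $M$, and there one takes an element of absolute value at least $|\epsilon|\sup|M|$.

Put $H=H^i(N)$ and $\varpi=\pi^{1/2}$. As $H/\pi H\subset H^i(N/\pi)$, the remark just made shows that $\varpi H\subset S+\pi H$ for a finitely generated submodule $S\subset H$. Let $Z\subset N^i$ be the module of cocycles. Lifts of generators of $S$, together with the differential, give a map $g:(\OO^\flat)^r\oplus N^{i-1}\to Z$ with
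\[
\varpi Z\subset\im g+\varpi\cdot\varpi Z\ .
\]
The source of $g$ is complete and $Z$ is separated, so iteration gives $\varpi Z\subset\im g$. Thus $\varpi H\subset S$.

A finitely generated module over a valuation ring is the direct sum of a free module and a finitely generated torsion module. Hence $H[\frac1\pi]$ is finite-dimensional, and the torsion of $H$ is killed by some $\pi^c$. By Lang's theorem, a finite-dimensional $K^\flat$-vector space with a bijective Frobenius-semilinear endomorphism has a basis of fixed vectors. So $V$ is finite and $H[\frac1\pi]=V\otimes K^\flat$. After increasing $c$, the image $\overline H$ of $H$ satisfies
\[
V\otimes\pi^c\OO^\flat\subset\overline H\subset V\otimes\pi^{-c}\OO^\flat\ .
\]
Applying $\varphi^{-n}$ replaces $c$ by $c/p^n$, both here and in the bound on the torsion. Now let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA} (i)]
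We may assume that $X$ is connected. A $p$-Sylow subgroup of the monodromy group of $\LL$ defines a finite \'etale cover $g:X'\to X$ of degree prime to $p$, on which $\LL$ is an iterated extension of copies of $\F_p$. As $\LL$ is a direct summand of $g_\ast g^{-1}\LL$, all assertions reduce to the case $\LL=\F_p$.

Let $F_n$ be the sheaf $F$, made into an $\OO^\flat$-algebra by the $n$-th projection $\OO^\flat\to\Lambda$, for $n\geq0$. Frobenius gives $\OO^\flat$-linear maps $F_{n+1}\to F_n$. At a geometric point $\Spa(C,C^+)$, the stalks of this tower are the rings $C^{\flat+}/\pi^{p^n}$. Hence $F_n$ is flat over $\OO^\flat/\pi^{p^n}$, we have $F_{n+1}/\pi^{p^n}=F_n$, and the sequences
\[
0\to\F_p\to F_n\buildrel{\varphi-1}\over\longrightarrow F_n\to0
\]
are exact. Let $G(-)$ denote the global sections of the Godement resolution on $X_\et$. This is an exact functor from sheaves to complexes, which computes $R\Gamma(X,-)$. It follows that $N=\varprojlim G(F_n)$ is a complex of $\pi$-torsion free, $\pi$-adically complete modules with $N/\pi^{p^n}=G(F_n)$, and that
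\begin{equation}\label{AS}
0\to G(\F_p)\to N\buildrel{\varphi-1}\over\longrightarrow N\to0
\end{equation}
is exact. Frobenius is bijective on $N$, as it shifts the tower. By Corollary \ref{AlmostFinite}, Lemma \ref{Frobenius} applies in each degree $i$; let $V^i$ be the resulting finite group.

As $X$ is qcqs, the complex $N[\frac1\pi]/N=\varinjlim\pi^{-p^n}N/N$ computes the cohomology of the sheaf $\varinjlim(\pi^{-p^n}\OO^\flat\otimes_{\OO^\flat}F_n)$. The stalks of this sheaf are $C^\flat/C^{\flat+}$. On them $\varphi-1$ is bijective, since $C^\flat$ is algebraically closed and $C^{\flat+}$ is integrally closed. So \eqref{AS} gives a triangle
\[
R\Gamma(X,\F_p)\to N[\tfrac1\pi]\buildrel{\varphi-1}\over\longrightarrow N[\tfrac1\pi]\ .
\]
The map $\varphi-1$ is surjective on $V^i\otimes K^\flat$, and therefore $H^i(X,\F_p)=V^i$. This proves finiteness. Moreover, Lemma \ref{Frobenius} now says that $G(\F_p)\otimes\OO^\flat\to N$ is an almost quasi-isomorphism. Reducing modulo $\pi$ gives the comparison, and the vanishing then follows from Proposition \ref{Kunneth} (i).
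\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA} (ii)]
Let $y=\Spa(C,C^+)$ be a geometric point of $Y$ as in Lemma \ref{Stalks}. By that lemma and Theorem \ref{HuberFacts} (iii), the map on stalks at $y$ is
\[
H^i(X_y,\LL)\otimes C^+/p\to H^i(X_y,\LL\otimes F)\ .
\]
The space $y$ is a finite chain of points. So its generic point $\Spa(C,\OO_C)$ is open, and defines a quasicompact open immersion $j:X_y^\circ\to X_y$. Over a geometric point $\Spa(L,L^+)$ of $X_y$, the fibre of $j$ is $\Spa(L,L'^+)$ for a valuation ring $L^+\subset L'^+\subset\OO_L$. This space has no higher cohomology, and $\mm L'^+\subset L^+$. Hence $\LL=Rj_\ast\LL$, and $\LL\otimes F\to Rj_\ast(\LL\otimes F)$ is an almost isomorphism. We may thus replace $X_y$ by $X_y^\circ$ and $C^+$ by $\OO_C$. Now apply part (i) over $C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorPD}]
By Theorem \ref{ThmA} and Proposition \ref{Kunneth}, the K\"unneth formula holds for $H^\ast(X\times X,\F_p)$. Write $\delta=\sum b_\alpha\otimes c_\alpha$ with homogeneous classes $b_\alpha,c_\alpha\in H^\ast(X,\F_p)$. For $a\in H^i(X,\F_p)$, Proposition \ref{Cauchy} gives $a=\sum\tau(a\cup b_\alpha)c_\alpha$ in $H^i(X,\F_p)\otimes\Lambda^a$, where the sum is over the $b_\alpha$ of degree $2d-i$. So $a=0$ if $a$ pairs to zero with $H^{2d-i}(X,\F_p)$. For $i=2d$, the formula reads $a=\tau(a)\cl(x)$ by Lemma \ref{Diagonal}. Hence the nonzero class $\cl(x)$ spans $H^{2d}(X,\F_p)$.
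\end{proof}

\section{The de Rham comparison}\label{DeRhamSection}

We now use the notation of Theorem \ref{ThmB}. Let $\kappa$ be the residue field of $k$, and $k_0=W(\kappa)[\frac1p]$. As usual, $H^i(X_{\bar k},\LL)=\varprojlim H^i(X_{K,\et},\LL/p^n)$. Put $\Ainf=W(\OO^\flat)$ and $\xi=p-[\pi]$. The maximal ideal of Fontaine's ring $B_\dR^+$ is generated by $\xi$, and also by $t=\log[\zeta]$, where $\zeta=(\zeta_{p^m})_m\in\OO^\flat$. For $\Ainf$-modules, `almost' refers to the ideal generated by the $[\pi^{1/p^n}]$.

We work on the pro-\'etale site of \cite{Sch13}, \cite{Sch16}. It carries the sheaves $\hat\OO^+=\varprojlim\OO^+/p^n$, $\hat\OO=\hat\OO^+[\frac1p]$, and
\[
\AAinf=W(\varprojlim_\varphi F)\ ,\qquad\B_\dR^+=\varprojlim_m\AAinf[\tfrac1p]/(\ker\theta)^m\ ,
\]
where $\theta:\AAinf[\frac1p]\to\hat\OO$ is Fontaine's map. For an \'etale sheaf $\GG$ and a qcqs object $Y=\varprojlim Y_j$, one has
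\begin{equation}\label{Continuity}
H^i(Y,\GG)=\varinjlim H^i(Y_{j,\et},\GG)\ .
\end{equation}
Indeed, any covering of $Y$ is refined by a limit of \'etale coverings of the $Y_j$. So the relevant \v Cech complexes of the presheaf $Y\mapsto\varinjlim\GG(Y_j)$ are filtered colimits of \'etale \v Cech complexes. This presheaf is therefore a sheaf, and it is acyclic if $\GG$ is injective.

Define small affinoids $U\in X_\et$ as before, using the torus over $k$. We now write $\tilde U\to U_{\bar k}$ for the toric tower, regarded as an object of $X_\proet$. Call an object \emph{basic} if it is a limit of finite \'etale covers of some $\tilde U$. Any object over $X_{\bar k}$ is locally pro-finite \'etale over a small $U$, and is then covered by its pullback to $\tilde U$. So basic objects form a basis of $X_\proet/X_{\bar k}$. By Theorem \ref{Perfectoid}, a basic object $Y=\varprojlim\Spa(R_j,R_j^+)$ has an associated affinoid perfectoid space $\Spa(R,R^+)\sim\varprojlim\Spa(R_j,R_j^+)$.

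\begin{lem}\label{Periods}
For $Y$ basic, $R\Gamma(Y,\hat\OO)=R$, and $R\Gamma(Y,\B_\dR^+)$ is the $\xi$-adic completion $B_\dR^+(R)$ of $W(R^{\flat+})[\frac1p]$. Over $X_{\bar k}$, the sequence $(\xi,p)$ is almost regular on $\AAinf$ with quotient almost $F$, the map
\[
\AAinf/\xi^m\to R\varprojlim_n\AAinf/(\xi^m,p^n)
\]
is an almost isomorphism, and $\B_\dR^+=R\varprojlim_m\AAinf[\frac1p]/\xi^m$.
\end{lem}

\begin{proof}
Say that a sheaf $\GG$ has values $M(Y)$ if $R\Gamma(Y,\GG)$ is almost isomorphic to the module $M(Y)$, functorially in basic $Y$. This property passes to extensions, and to cokernels of maps that are injective on values. As $R\Gamma$ commutes with $R\varprojlim$, it also passes to limits of towers that are surjective on values, and such limits are almost equal to the derived limits.

By \eqref{Continuity} and Theorem \ref{Perfectoid}, $F$ has values $R^+/p$. Hence $\hat\OO^+$, $\varprojlim_\varphi F$ and $\AAinf$ have values $R^+$, $R^{\flat+}$ and $W(R^{\flat+})$. The sequence
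\[
0\to W(R^{\flat+})\buildrel\xi\over\to W(R^{\flat+})\buildrel\theta\over\to R^+\to0
\]
is exact, because its terms are $p$-adically complete and $p$-torsion free, and it is exact modulo $p$. So the quotients of $\AAinf$ in the statement have as values the corresponding quotients of $W(R^{\flat+})$. All assertions follow, since $[\pi]$ is a unit in $\Ainf[\frac1p]/\xi^m$, so that almost zero modules over this ring are zero.
\end{proof}

\begin{prop}\label{BdRComparison}
The natural map $H^i(X_{\bar k},\LL)\otimes_{\Z_p}B_\dR^+\to H^i(X_{\bar k},\MM)$ is an isomorphism.
\end{prop}

\begin{proof}
The torsion subsheaf of $\LL$ is killed by a power of $p$, so we may assume that it is zero. Then $\LL$ is locally free on $X_\proet$. By Theorem \ref{ThmA}, $E=R\varprojlim R\Gamma(X_{K,\et},\LL/p^n)$ is a perfect complex of $\Z_p$-modules, with cohomology $H^\ast(X_{\bar k},\LL)$. Consider the maps
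\[
E\otimes^L_{\Z_p}\Ainf/(\xi^m,p^n)\to R\Gamma(X_{\bar k},\LL\otimes\AAinf/(\xi^m,p^n))\ .
\]
For $m=n=1$, this is the almost isomorphism of Theorem \ref{ThmA} for $\LL/p$, by \eqref{Continuity} and Theorem \ref{Perfectoid} (iii). By d\'evissage, it is an almost isomorphism for all $m$, $n$. Now take $R\varprojlim_n$, invert $p$, and take $R\varprojlim_m$. These operations commute with $E\otimes^L-$ as $E$ is perfect, and they turn the right-hand side into $R\Gamma(X_{\bar k},\MM)$ by Lemma \ref{Periods}.
\end{proof}

Next, recall the sheaf $\OO\B_\dR^+$ from \cite{Sch16}. For $Y$ as above, let
\[
S_j=\big(R_j^+\hat\otimes_{W(\kappa)}W(R^{\flat+})\big)[\tfrac1p]\ ,\qquad I_j=\ker(\theta:S_j\to R)\ ,
\]
where the tensor product is $p$-adically completed. Then $\OO\B_\dR^+$ is the sheafification of $Y\mapsto\varinjlim_j\varprojlim_nS_j/I_j^n$. It is filtered by the powers of $\ker\theta$, and has a $\B_\dR^+$-linear connection extending that of $\OO_X$. One puts $\OO\B_\dR=\OO\B_\dR^+[t^{-1}]$, with $\Fil^r=\sum_nt^{-n}\Fil^{r+n}\OO\B_\dR^+$.

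\begin{lem}\label{PowerSeries}
Over $\tilde U$, one has $\OO\B_\dR^+=\B_\dR^+[[u_1,\ldots,u_d]]$, where $u_i=T_i\otimes1-1\otimes[T_i^\flat]$ and $T_i^\flat=(T_i^{1/p^m})_m$. The filtration is the $(\xi,u_1,\ldots,u_d)$-adic one.
\end{lem}

\begin{proof}
It suffices to consider basic $Y$ over $\tilde U$ for which each $R_j$ arises from $k_0\langle T_1^{\pm1},\ldots,T_d^{\pm1}\rangle$ by rational localizations and finite \'etale extensions. We must show that the map
\[
\alpha:B=B_\dR^+(R)[u_1,\ldots,u_d]/(\xi,u_1,\ldots,u_d)^n\to S_j/I_j^n
\]
is bijective. We have $S_j/\xi=R_j\hat\otimes_{k_0}R$, so $I_j/(I_j^2,\xi)=\Omega^1_{R_j}\otimes_{R_j}R$, which is generated by the $u_i$. Hence $\alpha$ is surjective.

The ring $B$ is a Banach $k_0$-algebra, whose unit ball is the image of $W(R^{\flat+})[u_1,\ldots,u_d]$, and it is a nilpotent thickening of $R$. An element of $B$ is therefore a unit if its image in $R$ is, and is power-bounded if its image lies in $R^+$. By the universal property of rational localizations and by Hensel's lemma, $T_i\mapsto[T_i^\flat]+u_i$ extends to a continuous lift $R_j\to B$ of $R_j\to R$. As $R_j^+$ is bounded, we get a map $S_j/I_j^n\to B$. It is a left inverse of $\alpha$.
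\end{proof}

Termwise integration of power series now gives the Poincar\'e lemma: the sequence
\begin{equation}\label{Poincare}
0\to\B_\dR^+\to\Fil^0\OO\B_\dR\buildrel\nabla\over\to\Fil^{-1}\OO\B_\dR\otimes\Omega^1_X\buildrel\nabla\over\to\ldots
\end{equation}
is exact. Also, over $\tilde U$ we have $\gr^0\OO\B_\dR=\hat\OO[v_1,\ldots,v_d]$, where $v_i$ is the class of $t^{-1}([T_i^\flat]/T_i-1)$. Since $\gamma_iT_i^\flat=\zeta T_i^\flat$, the element $\gamma_i$ sends $v_i$ to $v_i+1$, and it fixes the other variables.

\begin{lem}\label{Graded}
For any vector bundle $\mathcal V$ on $X$, the natural map
\[
R\Gamma(X,\mathcal V)\otimes_kK\to R\Gamma(X_{\bar k},\mathcal V\otimes\gr^0\OO\B_\dR)
\]
is a quasi-isomorphism.
\end{lem}

\begin{proof}
Coherent cohomology of $X$ is finite-dimensional, \cite{Kiehl}, so the left-hand side is $R\Gamma(X_K,\mathcal V_K)$. Comparing pushforwards to $|X|$, we are reduced to showing that $R\Gamma(U_{\bar k},\gr^0\OO\B_\dR)$ equals $R_0=\OO(U)\hat\otimes_kK$ for small open $U\subset X$.

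The \v Cech nerve of $\tilde U\to U_{\bar k}$ consists of the basic objects $\tilde U\times(\Z_p^d)^n$, whose rings are the rings of continuous functions $(\Z_p^d)^n\to\tilde R$. Apply Lemma \ref{Periods} to polynomials of bounded degree, and pass to the union. This shows that the cohomology in question is computed by continuous cochains, and hence by the Koszul complex of the $\gamma_i-1$ on $\tilde R[v_1,\ldots,v_d]$.

Rational localizations and finite \'etale extensions are compatible with completed base change. Therefore
\[
\tilde R=R_0\hat\otimes_{K\langle T^{\pm1}\rangle}K\langle T^{\pm1/p^\infty}\rangle=\widehat{\bigoplus}_aR_0T^a\ ,\qquad a\in(\Z[\tfrac1p]\cap[0,1))^d\ .
\]
Write this as $R_0\oplus M_1\oplus\ldots\oplus M_d$, where $M_i$ collects those $a$ whose first nonzero entry is $a_i$. On the summands of $M_i$, the operator $\gamma_i-1$ acts by scalars of absolute value at least $|\zeta_p-1|$. So it is bijective on $M_i$, and then on $M_i[v_1,\ldots,v_d]$ by induction on the degree. Only $R_0[v_1,\ldots,v_d]$ contributes. There the Koszul complex resolves $R_0$, since in characteristic $0$ the operator $P(v)\mapsto P(v+1)-P(v)$ is surjective on polynomials, with the constants as kernel.
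\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
The first assertion is Proposition \ref{BdRComparison}. Assume that $\LL$ is de Rham. This means that there is an isomorphism $\LL\otimes\OO\B_\dR\cong\EE\otimes\OO\B_\dR$ compatible with filtrations and connections. Let $DR(\EE)$ be the de Rham complex, whose $\Fil^j$ is $\Fil^{j-q}\EE\otimes\Omega^q_X$ in degree $q$. By definition, $H^{i-j,j}_{\mathrm{Hodge}}(X,\EE)=H^i(X,\gr^jDR(\EE))$. By \eqref{Poincare}, the complex $\Fil^0(DR(\EE)\otimes\OO\B_\dR)$ is a resolution of $\MM$.

Let $D$ be the total \v Cech complex of $DR(\EE)$ for a finite affinoid cover of $X$. Its filtration is finite, and the $\gr^jD$ have finite-dimensional cohomology. The two maps from $k$ to $\OO\B_\dR^+$, through $\OO_X$ and through $B_\dR^+$, agree by Hensel's lemma. We get a map
\begin{equation}\label{Final}
\Fil^0(D\otimes_kB_\dR)\to R\Gamma\big(X_{\bar k},\Fil^0(DR(\EE)\otimes\OO\B_\dR)\big)=R\Gamma(X_{\bar k},\MM)\ .
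\end{equation}
Both sides have finitely generated cohomology over $B_\dR^+$. For the source, this holds as it is an iterated extension of the complexes $\gr^jD\otimes_kt^{-j}B_\dR^+$; for the target, use Proposition \ref{BdRComparison}. Modulo $t$, the map becomes
\begin{equation}\label{ModT}
\bigoplus_j\gr^jD\otimes_kK(-j)\to R\Gamma\big(X_{\bar k},\gr^0(DR(\EE)\otimes\OO\B_\dR)\big)\ .
\end{equation}
Filter both sides by the degree $q$ of differential forms. The graded pieces are sums of twists of the maps of Lemma \ref{Graded}, for $\mathcal V=\gr^{j-q}\EE\otimes\Omega^q_X$. So \eqref{ModT} is a quasi-isomorphism, and by Nakayama's lemma so is \eqref{Final}.

The cohomology groups $H^i(X_{\bar k},\LL)\otimes B_\dR^+$ of the target of \eqref{Final} are free. Hence inverting $t$ and reducing modulo $t$ give the two isomorphisms of the theorem. Comparing dimensions, we find that
\[
\dim_kH^i_\dR(X,\EE)=\sum_j\dim_kH^{i-j,j}_{\mathrm{Hodge}}(X,\EE)\ ,
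\]
so the spectral sequence degenerates. Then the $i$-th cohomology of the source of \eqref{Final} is $\Fil^0(H^i_\dR(X,\EE)\otimes_kB_\dR)$, which shows that the filtrations correspond. All maps are $\Gal(\bar k/k)$-equivariant by functoriality. Taking invariants gives the last assertion.
\end{proof}

\section{Quoted results}\label{Quoted}

We state the results from the literature that were used above. None of them depends on \cite{Sch13}. The field $K$ is as in Theorem \ref{ThmA}.

\begin{thm}\label{Perfectoid}
\begin{enumerate}
\item[(i)] Affinoid perfectoid spaces over $K$ are stable under passage to rational subsets, finite \'etale covers, cofiltered limits and products. For the product of $\Spa(R,R^+)$ and $\Spa(S,S^+)$, the ring of sections of $\OO^+$ is almost $R^+\hat\otimes_{\OO_K}S^+$.
\item[(ii)] If $Y=\Spa(R,R^+)$ is affinoid perfectoid, then $R^+/p\to R\Gamma(Y_\et,\OO^+/p)$ is an almost isomorphism.
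\item[(iii)] Let $Y$ be perfectoid, with $Y\sim\varprojlim Y_j$ for qcqs rigid-analytic varieties $Y_j$. This means that $|Y|=\varprojlim|Y_j|$, and that the residue fields of the $Y_j$ have dense union in those of $Y$. This relation is stable under \'etale base change, and $H^i(Y_\et,\GG)=\varinjlim H^i(Y_{j,\et},\GG)$ for any sheaf $\GG$ pulled back from some $Y_j$. The same formula holds for $X_K\sim\varprojlim X_{k'}$, where $X$ is qcqs over $k$, $K=\hat{\bar k}$, and $k'$ runs through the finite extensions of $k$.
\end{enumerate}
\end{thm}

\begin{proof}
For (i), see \cite[Theorems 6.3 and 7.9, Proposition 6.18 and its proof]{Sch12}; the case of limits is immediate from the definition. Part (ii) follows from \cite[Proposition 7.13]{Sch12}. For (iii), see \cite[Proposition 7.16, Corollary 7.18]{Sch12} and \cite[\S2.4]{Huber}.
\end{proof}

\begin{thm}\label{HuberFacts}
\begin{enumerate}
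\item[(i)] An \'etale map of rigid-analytic varieties is locally a composite of rational embeddings and finite \'etale maps. Small affinoids form a basis for the topology of a smooth rigid-analytic variety.
\item[(ii)] A qcqs rigid-analytic variety of dimension $d$ is a spectral space of Krull dimension $d$.
\item[(iii)] If $f:X\to Y$ is a quasiseparated morphism of finite type of locally noetherian analytic adic spaces, and $y=\Spa(C,C^+)$ is a geometric point of $Y$ as in Lemma \ref{Stalks}, then $(R^if_{\et\ast}\GG)_y=H^i(X\times_Yy,\GG)$ for all abelian sheaves $\GG$.
\end{enumerate}
\end{thm}

\begin{proof}
See \cite{Huber}: Lemma 2.2.8 and Corollary 1.6.10 for (i), \S1.8 for (ii), and Proposition 2.6.1 for (iii).
\end{proof}

\begin{thm}\label{Spectral}
Let $S$ be a spectral space of Krull dimension $d$, and $Z\subset S$ a constructible closed subset. Then $H^i_Z(S,\GG)=0$ for $i>d$ and all abelian sheaves $\GG$.
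\end{thm}

\begin{proof}
See \cite[Tag 0A3G]{Stacks}. The case $Z=S$ is due to Scheiderer, \cite{Scheiderer}.
\end{proof}

\begin{thm}\label{Purity}
Let $\mathcal Z\subset\mathcal Y$ be a closed immersion of regular noetherian $K$-schemes, of pure codimension $d$. Then $H^q_{\mathcal Z}(\mathcal Y_\et,\F_p)=0$ for $q<2d$. There is a class $\cl(\mathcal Z)\in H^{2d}_{\mathcal Z}(\mathcal Y_\et,\mu_p^{\otimes d})$, compatible with transversal pullback, which locally is the cup product of the Kummer classes of any $d$ equations for $\mathcal Z$.
\end{thm}

\begin{proof}
This is cohomological purity for schemes; see \cite[Cycle, \S2.2]{Deligne} and \cite[\S\S1--2]{Fujiwara}.
\end{proof}

\begin{prop}\label{Charts}
Let $X$ be proper and smooth over $K$, of pure dimension $d$. Every point of $X$ has a wide open neighbourhood which is finite \'etale over a wide open subset of $(\PP^1)^d$.
\end{prop}

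\begin{proof}
Preimages of open subsets of the Berkovich space are wide, so we may argue on that space. As $X$ is proper, it is good and has no boundary, cf. \cite{Temkin}. Near any point, choose functions whose differentials form a basis of $\Omega^1$. They define a map to $\mathbb A^d$ which is \'etale in the adic sense, has discrete fibres, and has no boundary. By \cite[Proposition 3.1.4]{Berkovich}, a map with the last two properties restricts to a finite map between suitable open neighbourhoods of the point and of its image.
\end{proof}

\end{document}
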